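\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\diff}{\mathrm d}
\newcommand{\imag}{\mathrm i}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{The M\"untz--Sz\'asz law for Heisenberg uniqueness pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypersurface $\Gamma\subset\R^{d+1}$ and a set $\Lambda\subset\R^{d+1}$ form a Heisenberg uniqueness pair if no nonzero absolutely continuous finite measure on $\Gamma$ has a Fourier transform vanishing on $\Lambda$. We ask how sparse $\Lambda$ can be when its shape is unrestricted. For the Schr\"odinger equation in $d\ge1$ space dimensions, and for the Klein--Gordon equation in $d\ge2$, we prove that a uniqueness set $\{\lambda_n\}$ with $|\lambda_n|\ge r_n\nearrow\infty$ exists if and only if
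$$\sum_n r_n^{-d}=\infty.$$
This law holds for all nondegenerate quadrics except the ellipsoids and the plane hyperbolas. It holds for an irreducible plane algebraic curve of degree at least two exactly when some unbounded branch has no asymptote. For the hyperbola we construct a uniformly discrete set, with at most $R^{1/2+o(1)}$ points in the disk of radius $R$, which determines every continuous solution of polynomial growth of the one-dimensional Klein--Gordon equation. The exponent $\frac12$ is optimal among sets made of small, well-spaced clusters.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Heisenberg uniqueness pairs.}
For $x,\xi\in\R^{d+1}$ and a finite complex Borel measure $\mu$, put
$$e_\xi(x)=\e^{\pi\imag\langle x,\xi\rangle},\qquad
\widehat\mu(\xi)=\int e_\xi\,\diff\mu .$$
Given a hypersurface $\Gamma$, let $\AC(\Gamma)$ be the space of those $\mu$ which are absolutely continuous with respect to surface measure on $\Gamma$. Following Hedenmalm and Montes-Rodr\'\i guez \cite{HM}, we call $(\Gamma,\Lambda)$ a \emph{Heisenberg uniqueness pair}, and $\Lambda$ a \emph{uniqueness set} for $\Gamma$, if
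$$\mu\in\AC(\Gamma),\quad\widehat\mu|_\Lambda=0\quad\implies\quad\mu=0 .$$
An invertible affine change of $\Gamma$ transforms its uniqueness sets by an invertible linear map.

Throughout, $\Gamma$ has dimension $d\ge1$ and is the real zero set of an irreducible real polynomial $P$ which is not invariant under any nonzero translation. This excludes hyperplanes and cylinders; in the plane it excludes only lines. The functions $\widehat\mu$ solve the differential equation with symbol $P$. The paraboloid, the two-sheeted hyperboloid and the sphere give the equations of Schr\"odinger, Klein--Gordon and Helmholtz.

\head{The size of a uniqueness set}
The main theorem of \cite{HM} says that the lattice-cross $(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z)$ is a uniqueness set for the hyperbola $x_1x_2=1$ precisely when $\alpha\beta\le1$. Later work has also concentrated on sets of a prescribed shape. Radchenko and Ramos \cite{RR} treated shifted and irregular crosses, building on the work of Kulikov, Nazarov and Sodin \cite{KNS}. Gon\c calves and Ramos \cite{GR} studied the parabola with sequences on two or three lines. For unions of lines, circles and hyperplanes, see \cite{Le,Sj,JK,GJ}.

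Here we let $\Lambda$ be arbitrary and ask how slowly the counting function
$$N_\Lambda(R)=\#\{\lambda\in\Lambda:\,|\lambda|\le R\}$$
of a uniqueness set can grow. Counting degrees of freedom suggests the order $R^d$. However, no stability is required of a uniqueness set, and it has been known since Landau \cite{La} that such counts may then mislead. We know of no earlier necessary growth condition which applies to arbitrary $\Lambda$, and of no earlier uniqueness set for a nondegenerate conic with $N_\Lambda(R)=o(R)$.

We say that $\Gamma$ \emph{obeys the M\"untz--Sz\'asz law} if the following holds for every sequence $0<r_1\le r_2\le\cdots$ tending to infinity: there is a uniqueness set $\{\lambda_1,\lambda_2,\dots\}$ for $\Gamma$ with $|\lambda_n|\ge r_n$ for all $n$ if and only if
\begin{equation}\label{eq-muntz}
\sum_{n}r_n^{-d}=\infty .
\end{equation}

\head{Quadrics}
The nondegenerate quadrics are the ellipsoids, and the paraboloids and hyperboloids of all signatures.

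\begin{thm}\label{thm-quadric}
A nondegenerate quadric in $\R^{d+1}$ obeys the M\"untz--Sz\'asz law if and only if it is neither an ellipsoid nor a plane hyperbola. In the exceptional cases there is a uniqueness set with $N_\Lambda(R)\le R^{2d/3+o(1)}$.
\end{thm}

This determines the least possible growth of a uniqueness set for the Schr\"odinger equation in all dimensions, and for the Klein--Gordon equation in all space dimensions $d\ge2$.

\head{Algebraic curves}
In the plane we can treat every degree. Call an unbounded branch of a curve \emph{parabolic} if it has no asymptotic line.

\begin{thm}\label{thm-curve}
Let $\Gamma\subset\R^2$ be an irreducible algebraic curve of degree at least two. If $\Gamma$ has a parabolic branch, it obeys the M\"untz--Sz\'asz law. Otherwise it has a uniqueness set with $N_\Lambda(R)\le R^{2/3+o(1)}$.
\end{thm}

\head{The hyperbola}
The curve studied in \cite{HM} is thus the only unbounded exception among the quadrics. For this curve the exponent can be lowered further, and no measure is needed in the statement.

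\begin{thm}\label{thm-hyp}
There is a uniformly discrete set $\Lambda\subset\R^2$ with
$$N_\Lambda(R)\le R^{1/2+o(1)}$$
which has the following property. If $u$ is a continuous function of at most polynomial growth, if $\partial_1\partial_2u+\pi^2u=0$ in the sense of distributions, and if $u|_\Lambda=0$, then $u=0$. In particular, $\Lambda$ is a uniqueness set for the hyperbola $x_1x_2=1$.
\end{thm}

By comparison, a lattice-cross has linear growth, and no lattice-cross determines even the solutions which tend to zero at infinity \cite{RR}.

The set in Theorem \ref{thm-hyp} consists of small clusters which lie far apart. Among such sets the exponent $\frac12$ is exact. For $s>0$, call $\Lambda$ \emph{$s$-thin} if it is covered by sets $A_1,A_2,\dots$, where $A_j$ has at most $k_j$ points, all within distance $k_j$ of a center $c_j$, and where
\begin{equation}\label{eq-thin}
|c_j|\to\infty,\qquad 1\le k_j\le|c_j|^{o(1)},\qquad
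\sum_{i\ne j}|c_i-c_j|^{-s}=O(|c_j|^{-\delta})
\end{equation}
for some $\delta>0$. No separation is required inside a cluster. For example, if $a>1$, any sequence with $|\lambda_n|=n^a$ is $s$-thin for $s>1/a$.

\begin{thm}\label{thm-thin}
The hyperbola has an $s$-thin uniqueness set if and only if $s>\frac12$.
\end{thm}

\begin{rem}
The lower bounds in Theorems \ref{thm-quadric} and \ref{thm-curve} hold for all sets $\Lambda$, whereas that of Theorem \ref{thm-thin} is confined to thin sets. We do not prove that $\frac12$ is the least exponent among all uniqueness sets for the hyperbola, and we do not claim that $2d/3$ is sharp.
\end{rem}

We shall use van der Corput's lemma in the following form.

\begin{lem}\label{lem-vdc}
Let $G\in C^2[1,2]$ be real, with $|G'|\le C_0$ and $|G''|\ge1/C_0$. Then, for real $A,B$,
$$\bigg|\int_1^2\e^{\imag(As+BG(s))}F(s)\,\diff s\bigg|
\le C(1+|A|+|B|)^{-1/2}\|F\|_{C^1},$$
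where $C$ depends only on $C_0$.
\end{lem}

This is the first derivative test if $|A|\ge2C_0|B|$, and the second derivative test otherwise; see \cite[Chapter VIII, \S1]{St}.

\section{Necessity of the condition $\sum r_n^{-d}=\infty$}\label{sec-nec}

\noindent\textbf{An interpolation principle.}
We obtain non-uniqueness by interpolating on $\Lambda$ and at one extra point, with a nearly diagonal Gram matrix. Bondarenko and Seip \cite{BS} used this scheme for Fourier-invariant functions. In our setting the Gram matrix is made nearly diagonal by sending mass to infinity along $\Gamma$.

Call $\Gamma$ \emph{dispersive} if there are probability measures $\rho_T\in\AC(\Gamma)$, defined for large $T$, such that
\begin{equation}\label{eq-disp}
|\widehat\rho_T(\xi)|\le C|\xi|^{-d/2},\qquad
\lim_{T\to\infty}\widehat\rho_T(\xi)=0,\qquad \xi\ne0,
\end{equation}
with $C$ independent of $T$.

\begin{prop}\label{prop-interp}
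Suppose that $\Gamma$ is dispersive and that $\sum_{\lambda\in\Lambda}(1+|\lambda|)^{-d}<\infty$. Then every $b\in\ell^2(\Lambda)$ equals $\widehat\mu|_\Lambda$ for some $\mu\in\AC(\Gamma)$. Moreover, $\Lambda$ is not a uniqueness set.
\end{prop}

\begin{proof}
First let $b$ have finite support, and put $p=\sum b_\omega e_{-\omega}$ and $\nu_T=p\rho_T$. By the Cauchy--Schwarz inequality,
$$\|\nu_T\|^2\le\int|p|^2\diff\rho_T
=\sum_{\omega,\omega'}b_\omega\bar b_{\omega'}\widehat\rho_T(\omega'-\omega)
\longrightarrow\|b\|_2^2 .$$
Also $\widehat\nu_T(\lambda)=\sum_\omega b_\omega\widehat\rho_T(\lambda-\omega)$. For each fixed $\omega$, \eqref{eq-disp} and dominated convergence give
$$\sum_{\lambda\in\Lambda\setminus\{\omega\}}|\widehat\rho_T(\lambda-\omega)|^2\longrightarrow0 .$$
Hence $\widehat\nu_T|_\Lambda\to b$ in $\ell^2(\Lambda)$.

It follows that for every $b\in\ell^2(\Lambda)$ there is a $\nu\in\AC(\Gamma)$ with
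$$\|\nu\|\le2\|b\|_2,\qquad\|b-\widehat\nu|_\Lambda\|_2\le\tfrac12\|b\|_2 .$$
Apply this to the successive errors and add the resulting measures. The sum converges in total variation to the required $\mu$.

For the last assertion, take $\xi\notin\Lambda$ and interpolate the indicator function of $\{\xi\}$ on $\Lambda\cup\{\xi\}$.
\end{proof}

\head{Dispersive hypersurfaces}
It remains to find the measures $\rho_T$.

\begin{prop}\label{prop-disp}
Plane curves with a parabolic branch, paraboloids, and hyperboloids of dimension $d\ge2$ are dispersive.
\end{prop}

\begin{proof}
\emph{Curves.} Rotate so that the limiting direction of the branch is the positive $x_1$-axis. The branch is then a graph $x_2=g(x_1)$, where $g(t)=o(t)$ has a convergent Puiseux expansion at infinity. As there is no asymptote, the leading term is $ct^a$ with $c\ne0$ and $0<a<1$. Thus $T^{-a}g(Ts)\to cs^a$ in $C^2[1,2]$. Let $\rho_T$ be the image of Lebesgue measure on $[1,2]$ under $s\mapsto(Ts,g(Ts))$. Lemma \ref{lem-vdc} gives $|\widehat\rho_T(\xi)|\le C(T^a|\xi|)^{-1/2}$.

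\emph{Paraboloids.} Let $Q(v)=\sum\pm v_j^2$ on $\R^n$. For $s>0$, $a\in\R^n$ and $b\in\R$, Gaussian integration gives
\begin{equation}\label{eq-gauss}
\int_{\R^n}s^{n/2}\e^{-\pi s|v|^2+\pi\imag s(\langle a,v\rangle+bQ(v))}\diff v=D\e^{-sZ},
\end{equation}
where $D=\prod_j(1\mp\imag b)^{-1/2}$ and $Z=\frac\pi4\sum_ja_j^2/(1\mp\imag b)$. Writing $X=\re Z$, we have
$$|D|=(1+b^2)^{-n/4},\qquad X=\frac{\pi|a|^2}{4(1+b^2)},\qquad|\im Z|\le|b|X .$$
For the paraboloid $x_{d+1}=Q(x_1,\dots,x_d)$, let $\rho_T$ be the image of $\e^{-\pi|v|^2}\diff v$ under $v\mapsto(Tv,T^2Q(v))$. For $\xi=(\zeta,\tau)$, use \eqref{eq-gauss} with $n=d$, $s=1$, $a=T\zeta$, $b=T^2\tau$. For $T\ge1$ this gives
$$|\widehat\rho_T(\xi)|=|D|\e^{-X}\le C(1+|a|+|b|)^{-d/2}\le C(T|\xi|)^{-d/2}.$$

\emph{Hyperboloids.} After a linear change of variables the equation reads $x_1x_{d+1}=1+Q(x_2,\dots,x_d)$. Let $\psi$ be a smooth probability density with compact support in $(1,2)$. For $T\ge1$, let $\rho_T$ be the image of $\psi(s)s^{(d-1)/2}\e^{-\pi s|v|^2}\diff s\,\diff v$, $v\in\R^{d-1}$, under
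$$(s,v)\longmapsto\Big(Ts,\;Tsv,\;TsQ(v)+\frac1{Ts}\Big).$$
For $\xi=(\xi_1,\zeta,\tau)$, use \eqref{eq-gauss} with $n=d-1$, $a=T\zeta$, $b=T\tau$:
$$\widehat\rho_T(\xi)=D\int\psi(s)\e^{-sX}\e^{\imag(As+B/s)}\diff s,
\qquad A=\pi T\xi_1-\im Z,\quad B=\frac{\pi\tau}T .$$
Each derivative of $\psi(s)\e^{-sX}$ is $O(\e^{-X/2})$. We apply Lemma \ref{lem-vdc} if $|A|\le2(1+|B|)$, and integrate by parts repeatedly otherwise. The result is
\begin{equation}\label{eq-hypest}
|\widehat\rho_T(\xi)|\le C|D|\,\e^{-X/2}(1+|B|)^{-1/2}\Big(1+\frac{|A|}{1+|B|}\Big)^{-d}.
\end{equation}
Put $M=1+T|\tau|$. Then $|D|\le CM^{-(d-1)/2}$ and $M/T^2\le1+|B|\le\pi M$. Moreover $T|\zeta|\le CM\sqrt X$ and $T|\xi_1|\le|A|+MX$, so that
$$T|\xi|\le CM(1+X)(1+|A|/M).$$
Therefore
$$|\widehat\rho_T(\xi)|\le CTM^{-d/2}\e^{-X/2}(1+|A|/M)^{-d}\le CT^{1-d/2}|\xi|^{-d/2}.$$
Since $d\ge2$, this is the uniform bound in \eqref{eq-disp}.

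Finally, fix $\xi\ne0$ and let $T\to\infty$. If $\tau\ne0$, then $D\to0$. If $\tau=0$ and $\zeta\ne0$, then $X\to\infty$. If $\tau=0$ and $\zeta=0$, then $B=0$ and $|A|\to\infty$. In each case \eqref{eq-hypest} shows that $\widehat\rho_T(\xi)\to0$.
\end{proof}

\section{Sufficiency of the condition $\sum r_n^{-d}=\infty$}\label{sec-suf}

\noindent\textbf{Patches.}
Write $x=(t,x_{d+1})$ with $t\in\R^d$. A \emph{patch} is a subset of $\Gamma$ of the form $\{(t,g(t)):t\in J\}$, where $J$ is a closed axis-parallel cube of side at most $1$ and $g$ is real-analytic near $J$. We always extend $g$ from a neighborhood of $J$ to a smooth function of compact support.

Recall that a polynomial which is not divisible by $P$ vanishes on a subset of $\Gamma$ of dimension at most $d-1$. Since $P$ is irreducible and involves $x_{d+1}$, the resultant $\Delta(t)$ of $P$ and $\partial_{d+1}P$ with respect to $x_{d+1}$ is such a polynomial. Over $\{\Delta\ne0\}$, the real roots of $P(t,\cdot)$ are simple and locally analytic. Cutting this open set into cubes, we write $\Gamma$, up to a null set, as a countable union of patches $\Gamma_i$ with disjoint interiors. Let $g_i$ and $J_i$ be the corresponding functions and cubes. A measure $\mu\in\AC(\Gamma)$ is given by densities $f_i(t)$, vanishing off $J_i$, with $\sum_i\|f_i\|_1=\|\mu\|$.

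\begin{lem}\label{lem-parallel}
Let $m\in\Z^d$ and $(j,m)\ne(i,0)$. Then $\nabla g_j(s+2m)\ne\nabla g_i(s)$ for almost every $s\in J_i\cap(J_j-2m)$.
\end{lem}

\begin{proof}
Otherwise, by analyticity, $g_j(s+2m)=g_i(s)+b$ on an open box, for some constant $b$. The vector $v=(2m,b)$ is nonzero, because the patches have disjoint interiors. The polynomial $P(x+v)$ vanishes on an open piece of $\Gamma_i$, so it is divisible by $P$. Comparing the terms of top degree gives $P(x+v)=P(x)$, which we have excluded.
\end{proof}

\head{Wave packets}
Fix a smooth $\varphi$ with compact support in $(-\frac12,\frac12)^d$ and with $\varphi(0)=1$. The Schwartz function $\Psi(w)=\int\varphi(v)\e^{\pi\imag\langle v,w\rangle}\diff v$ has integral $2^d$. For a positive integer $L$, Poisson summation gives
\begin{equation}\label{eq-kernel}
K_L(t):=\sum_{n\in\Z^d}\varphi(n/L)\e^{\pi\imag\langle n,t\rangle}
=L^d\sum_{m\in\Z^d}\Psi(L(t-2m)).
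\end{equation}
For each $i$, choose $\kappa_i\in(0,1]$ so small that
\begin{equation}\label{eq-kappa}
\bigg|\int\Psi(w)\e^{\pi\imag\kappa_i\langle g_i''(s)w,w\rangle/2}\diff w\bigg|\ge1,\qquad s\in J_i .
\end{equation}
For $s\in J_i$, define
$$p_{i,s,L}(x)=K_L(t-s)\exp\big(\pi\imag\kappa_iL^2(x_{d+1}-\langle\nabla g_i(s),t\rangle)\big).$$
This is a linear combination of at most $L^d$ exponentials $e_\lambda$, each with $|\lambda|\ge\kappa_iL^2$.

\begin{lem}\label{lem-probe}
Let $\mu\in\AC(\Gamma)$ and fix $i$. Almost every $s\in J_i$ has the following property. If $L_\nu\to\infty$, $s_\nu\in J_i$, $|s_\nu-s|\le1/L_\nu$, and $\int p_{i,s_\nu,L_\nu}\diff\mu=0$ for all $\nu$, then $f_i(s)=0$.
\end{lem}

\begin{proof}
The periodic functions $H_n(t)=\sum_{j>n}\sum_m|f_j(t+2m)|$ are locally integrable and decrease to zero almost everywhere. Discarding a null set, we may assume that $H_n(s)\to0$, and that $s$ is a Lebesgue point of each $H_n$ and of each $f_j(\cdot+2m)$. We may also assume that no $s+2m$ lies on the boundary of any $J_j$, and that $s$ avoids the exceptional sets of Lemma \ref{lem-parallel}. If $F$ is one of the functions $H_n$ or $f_j(\cdot+2m)$, the rapid decay of $\Psi$ gives
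\begin{equation}\label{eq-leb}
\int|\Psi(w)|\,|F(s_\nu+w/L_\nu)-F(s)|\,\diff w\longrightarrow0 .
\end{equation}

By \eqref{eq-kernel}, the hypothesis says that
\begin{equation}\label{eq-sum}
\sum_{j,m}\int\Psi(w)f_j(s_\nu+2m+w/L_\nu)\,\e^{\pi\imag\kappa_i\Theta_{j,m,\nu}(w)}\diff w=0
\end{equation}
with real phases $\Theta_{j,m,\nu}$. For fixed $j,m,w$, Taylor's formula gives
\begin{multline*}
\Theta_{j,m,\nu}(w)=\Theta_{j,m,\nu}(0)
+L_\nu\langle\nabla g_j(s_\nu+2m)-\nabla g_i(s_\nu),w\rangle\\
+\tfrac12\langle g_j''(s+2m)w,w\rangle+o(1).
\end{multline*}

Fix $n\ge i$ and let $\nu\to\infty$. By \eqref{eq-leb}, the terms of \eqref{eq-sum} with $j>n$ have total modulus at most $\|\Psi\|_1H_n(s)+o(1)$. The sum of the terms with $j\le n$ and $s+2m\notin J_j$ tends to zero, by the rapid decay of $\Psi$. Finitely many terms remain. In each of them, \eqref{eq-leb} allows us to replace the density by the constant $f_j(s+2m)$, and dominated convergence allows us to drop the $o(1)$ in the phase. If $(j,m)\ne(i,0)$, the linear part of the phase has a gradient tending to infinity, so the term tends to zero by the Riemann--Lebesgue lemma. By \eqref{eq-kappa}, the term $(i,0)$ has modulus at least $|f_i(s)|-o(1)$. Hence $|f_i(s)|\le\|\Psi\|_1H_n(s)$, and we let $n\to\infty$.
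\end{proof}

\head{The choice of frequencies}
A packet uses about $L^d$ frequencies of size $L^2$ to test a set of volume about $L^{-d}$. This volume is comparable to the sum of $|\lambda|^{-d}$ over the frequencies used, which explains the next result.

\begin{prop}\label{prop-suf}
If \eqref{eq-muntz} holds, then $\Gamma$ has a uniqueness set $\{\lambda_n\}$ with $|\lambda_n|\ge r_n$ for all $n$.
\end{prop}

\begin{proof}
We work in stages. Each stage treats one patch, and each patch is treated infinitely often. Every frequency $\lambda$ will receive its own index $n$, with $|\lambda|\ge r_n$.

Consider a stage treating $\Gamma_i$, and write $\kappa=\kappa_i$. Take $n_0$ larger than all indices used so far, with $r_{n_0}>1$. For $\nu\ge0$, let $L_\nu$ be the least positive integer $L$ with
$$\kappa L^2\ge r_{n_\nu+L^d},$$
and put $n_{\nu+1}=n_\nu+L_\nu^d$. Such an $L$ exists, for otherwise $r_{n_\nu+j}^d\ge cj^2$ for all $j\ge1$, contrary to \eqref{eq-muntz}. Since $r_n$ is nondecreasing, $2\le L_0\le L_1\le\cdots$.

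Let $\nu\ge1$ and $1\le j\le L_\nu^d$. The minimality of $L_{\nu-1}$ and of $L_\nu$ gives
$$r_{n_\nu+j}>\kappa(L_{\nu-1}-1)^2,\qquad r_{n_\nu+j}>\kappa(\lfloor j^{1/d}\rfloor-1)^2 .$$
Hence, with $C$ depending only on $\kappa$ and $d$,
$$\sum_{n_\nu<n\le n_{\nu+1}}r_n^{-d}\le C\sum_{j\ge1}\min(L_{\nu-1}^{-2d},j^{-2})\le CL_{\nu-1}^{-d}.$$
It follows that $\sum_\nu L_\nu^{-d}=\infty$.

Choose $s_0,s_1,\ldots\in J_i$, each outside the balls $B(s_\nu,1/L_\nu)$ about its predecessors, for as long as this is possible. The balls of half these radii are disjoint and lie in a bounded set. So the process stops, and finitely many balls $B(s_\nu,1/L_\nu)$ cover $J_i$. For each of them, we put the frequencies of $p_{i,s_\nu,L_\nu}$ into $\Lambda$, and give the new ones distinct indices in $(n_\nu,n_{\nu+1}]$. This ends the stage.

The set so obtained satisfies $N_\Lambda(R)\le\#\{n:r_n\le R\}$. Thus $|\lambda_n|\ge r_n$ when its points are ordered by modulus. The integers $L$ tend to infinity with the stage, because $r_n\to\infty$. If $\widehat\mu|_\Lambda=0$, Lemma \ref{lem-probe} therefore shows that every $f_i$ vanishes almost everywhere.
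\end{proof}

Propositions \ref{prop-interp}, \ref{prop-disp} and \ref{prop-suf} prove the M\"untz--Sz\'asz law in all the cases where Theorems \ref{thm-quadric} and \ref{thm-curve} assert it.

\section{Cutoffs and combs}\label{sec-comb}

\noindent\textbf{A criterion for uniqueness.}
Let $\mathcal A$ be the algebra of countable sums $p=\sum b_\lambda e_\lambda$ for which all the submultiplicative norms
$$\|p\|_{(k)}=\sum|b_\lambda|(1+|\lambda|)^k,\qquad k=1,2,\dots,$$
are finite. A family $E_q\in\mathcal A$ is \emph{negligible} if $\|E_q\|_{(k)}=O(q^{-n})$ as $q\to\infty$, for all $k$ and $n$. A \emph{cutoff} is a finite product of smooth periodic functions of linear forms which vanishes on $\Gamma$ outside a single patch. Cutoffs belong to $\mathcal A$.

\begin{lem}\label{lem-crit}
Let $\chi$ be a cutoff. Suppose that for all $\xi\in\Q^{d+1}$ and $k\ge1$ we can write
\begin{equation}\label{eq-crit}
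\chi e_\xi=p+E\quad\text{on }\Gamma,\qquad E\in\mathcal A,\quad\|E\|_{(k)}\le1/k,
\end{equation}
where $p$ is a finite sum with frequencies in $\Lambda$. Then $\chi\mu=0$ for every $\mu\in\AC(\Gamma)$ with $\widehat\mu|_\Lambda=0$. If $\Gamma$ is the hyperbola $x_1x_2=1$, the same holds for every tempered distribution $\mu$ whose Fourier transform $u$ satisfies the hypotheses of Theorem \ref{thm-hyp}.
\end{lem}

\begin{proof}
Write $u=\widehat\mu$ in both cases. For $F=\sum b_\lambda e_\lambda\in\mathcal A$, the Fourier transform of $F\mu$ is the continuous function $\sum b_\lambda u(\cdot+\lambda)$. If $F$ vanishes on $\Gamma$, then $F\mu=0$. This is clear for measures. In the second case it holds because $(x_1x_2-1)\mu=0$ and $F/(x_1x_2-1)$ is smooth. Consequently, for all large $k$,
$$|\widehat{\chi\mu}(\xi)|=|\widehat{p\mu}(0)+\widehat{E\mu}(0)|=|\widehat{E\mu}(0)|\le C/k,$$
where $C$ depends only on $u$. So the continuous function $\widehat{\chi\mu}$ vanishes on $\Q^{d+1}$, and $\chi\mu=0$.
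\end{proof}

\begin{lem}\label{lem-cut}
Suppose that $\Gamma$ is compact, or is a plane curve without parabolic branches. Then there are countably many cutoffs whose common zero set on $\Gamma$ is a null set.
\end{lem}

\begin{proof}
Let $x^0$ be an interior point of some $\Gamma_i$ which lies on none of the finitely many asymptotes. Almost every point of $\Gamma$ is of this kind. For each asymptote $\{\ell(x)=b\}$, take a smooth periodic function of $\ell(x)$ which vanishes for $\ell(x)$ near $b$ and equals $1$ at $x^0$. The product of these functions, which is $1$ in the compact case, vanishes on $\Gamma$ outside a bounded set. Multiply it by a periodic bump function of each coordinate, centered at $x^0$, with long period and narrow support. This gives a cutoff which does not vanish at $x^0$. By Lindel\"of's theorem, countably many of them suffice.
\end{proof}

Given a patch over $J$, fix a smooth $h$ which equals $1$ on $J$ and has compact support in the concentric open cube of side $2$. For a smooth function $F$ of $t$, put
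$$[F](x)=\sum_{m\in\Z^d}(hF)(t+2m).$$
Then $[F]\in\mathcal A$, and $[F]=F$ on the patch.

\head{The comb}
The function $K_L(qt)$ is the constant $1$ plus widely spaced exponentials. It is also a sum of narrow spikes. On $\Gamma$, each spike can be rewritten using very distant frequencies, and comparing the two expressions gives a sparse representation of the constant.

\begin{prop}\label{prop-comb}
Let $\chi$ be a cutoff and let $\eta>0$. For large integers $q$ we have $\chi=p_q+E_q$ on $\Gamma$, where $E_q$ is negligible and $p_q$ is a finite sum. The frequencies of $p_q$ have modulus at least $q/2$, and for every $R$ at most $R^{2d/3+\eta}$ of them have modulus at most $R$.
\end{prop}

\begin{proof}
Let $g$ and $J$ describe the patch of $\chi$. With $t_m=2m/q$, formula \eqref{eq-kernel} for $K_{q^2}(qt)$ reads
\begin{equation}\label{eq-comb}
1=-\sum_{n\ne0}\varphi(n/q^2)e_{(qn,0)}+q^{2d}\sum_m\Psi(q^3(t-t_m)).
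\end{equation}
On the patch we may apply $[\,\cdot\,]$ to each term of the last sum. The terms with $t_m$ at distance more than $1$ from the support of $h$ then have a negligible sum. For the other $O(q^d)$ values of $m$, put $c_m=q^6(-\nabla g(t_m),1)$ and
$$a_m(t)=q^{2d}\Psi(q^3(t-t_m))\exp\big(-\pi\imag q^6(g(t)-\langle\nabla g(t_m),t\rangle)\big).$$
The $m$-th spike in \eqref{eq-comb} equals $[a_m]e_{c_m}$ on the patch.

In the variable $w=q^3(t-t_m)$, the phase of $a_m$ has gradient $O(|w|)$ and bounded higher derivatives, uniformly in $q$ and $m$. As $\Psi$ is a Schwartz function, the $t$-derivatives of $a_m$ of order $l$ are $O(q^{2d+3l})$. So the Fourier coefficients of $[a_m]$ are $O(q^{2d}(q^3/|n|)^l)$ for every $l$.

Fix a small $\varepsilon>0$ and multiply \eqref{eq-comb} by $\chi$, which gives an identity on all of $\Gamma$. Truncate the Fourier series of each $[a_m]$ at $|n|\le q^{3+\varepsilon}$, and that of each of the $b$ periodic factors of $\chi$ at order $q^\varepsilon$. The total error is negligible, because every norm of every factor is at most polynomial in $q$. Let $p_q$ be what remains.

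The frequencies coming from the first sum in \eqref{eq-comb} have modulus at least $q/2$. At most
$$Cq^{b\varepsilon}\min(R/q,q^2)^d\le Cq^{b\varepsilon}R^{2d/3}$$
of them lie in the ball of radius $R$. The second sum contributes at most $Cq^{4d+(b+d)\varepsilon}$ frequencies, all of modulus at least $q^6/2$. The assertion follows once $(b+d)\varepsilon<\eta$ and $q$ is large.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thm-quadric} and \ref{thm-curve}]
In the remaining cases Lemma \ref{lem-cut} applies. Enumerate the triples $(\chi,\xi,k)$, where $\chi$ is one of its cutoffs, $\xi\in\Q^{d+1}$ and $k\ge1$. For the $j$-th triple, apply Proposition \ref{prop-comb} with $\eta=1/j$, and let $\Lambda_j$ be the frequency set of $e_\xi p_{q_j}$. Choose $q_j$ so large that \eqref{eq-crit} holds, that $q_j\ge4|\xi|$, and that $\log q_j$ exceeds $q_{j-1}$ and the number of points chosen earlier. For $q_j/4\le R<q_{j+1}/4$, the set $\Lambda=\bigcup\Lambda_j$ then satisfies
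$$N_\Lambda(R)\le\log(4R)+(2R)^{2d/3+1/j}.$$
By Lemma \ref{lem-crit} it is a uniqueness set. Since $\sum_\Lambda|\lambda|^{-d}<\infty$, the M\"untz--Sz\'asz law fails.
\end{proof}

\section{The cross of squares}\label{sec-theta}

\noindent\textbf{A theta identity.}
From now on $\Gamma$ is the hyperbola $\{(t,1/t):t\ne0\}$. The transformation law of the theta function relates the exponentials $\e^{\pi\imag n^2t}$ to the exponentials $\e^{-\pi\imag m^2/t}$. We use it as a linear relation between the values of a solution on a cross of squares, translated so that the point $(q^2,0)$ falls at the origin. The identity we need is a smooth form of the approximate functional equation of Hardy and Littlewood \cite{HL}. For the connection between the hyperbola, modular forms and Fourier interpolation, see \cite{RV,BHMRV}.

Fix a smooth $\theta$ with compact support in $(\frac12,2)$ and with $\theta(1)=1$.

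\begin{lem}\label{lem-theta}
Let $J'$ be a compact interval not containing $0$. For large integers $q$,
\begin{equation}\label{eq-theta}
\sum_{n}\theta(n/q)\e^{\pi\imag n^2t}=\sum_{m\in\Z}b_m(t)\e^{-\pi\imag m^2/t},\qquad t\in J',
\end{equation}
with smooth functions $b_m$ depending on $q$. Call $m$ \emph{active} if $m/(qt)\in[\frac12,2]$ for some $t\in J'$. For all $l$ and $N$, and with constants independent of $q$ and $m$,
$$\|b_m\|_{C^l(J')}\le
\begin{cases}C_l,&m\text{ active},\\ C_{l,N}(q+|m|)^{-N},&\text{otherwise}.\end{cases}$$
\end{lem}

\begin{proof}
Write $\theta(v)=\int\tilde\theta(y)\e^{2\pi\imag yv}\diff y$, and put
$$\Phi(v,\tau)=\int\tilde\theta(y)\e^{2\pi\imag yv-\pi\imag y^2\tau}\diff y .$$
Fresnel's integral gives
$$\int\theta(s/q)\e^{\pi\imag ts^2-2\pi\imag ms}\diff s=b_m(t)\e^{-\pi\imag m^2/t},
\qquad b_m(t)=\frac1{\sqrt{-\imag t}}\,\Phi\Big(\frac m{qt},\frac1{q^2t}\Big).$$
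Thus \eqref{eq-theta} is Poisson's formula. All derivatives of $\Phi$ are bounded, and this settles the active $m$.

The map $\tau\mapsto\Phi(\cdot,\tau)$ is smooth with values in the Schwartz space. Its derivatives at $\tau=0$ are multiples of derivatives of $\theta$. By Taylor's formula in $\tau$, each derivative of $\Phi$ is therefore $O(|\tau|^N(1+|v|)^{-N})$ for $v\notin[\frac12,2]$ and $|\tau|\le1$. For inactive $m$ this gives $\|b_m\|_{C^l(J')}\le Cq^{-2N}(1+|m|/q)^{l-N}$, with $N$ arbitrary.
\end{proof}

\head{Localization}
We now turn \eqref{eq-theta} into an identity on the whole hyperbola.

\begin{prop}\label{prop-theta}
For each $x^0\in\Gamma$ there are a cutoff $\chi$ with $\chi(x^0)\ne0$, a number $a\in[1,2]$, a constant $C$ and, for all large $q$, finite sets $S_q\not\ni0$, with the following properties.
\begin{enumerate}
\item[(i)] The distances between distinct points of $S_q\cup\{0\}$ lie in $[q/C,Cq^2]$. For each $c\in S_q\cup\{0\}$ and $R>0$, at most $C\min(R/q,q)$ other points of this set lie within distance $R$ of $c$.
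\item[(ii)] For each $\varepsilon>0$ we have $\chi=p_q+E_q$ on $\Gamma$, where $E_q$ is negligible, and where the frequencies of $p_q$ lie in $a\Z\times a^{-1}\Z$, within distance $q^\varepsilon$ of $S_q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x^0=(t_0,1/t_0)$. Assume first that $t_0\notin2\Z$, and that $1/t_0$ is not congruent modulo $2$ to any point of the compact set
$$\{0\}\cup\{1/(t_0+2k):\,k\in\Z,\ k\ne0\}.$$
This excludes only countably many $t_0$. If $J$ is a short enough interval about $t_0$, the numbers $1/(t+2k)$ with $t\in J$ and $k\ne0$ stay at a positive distance from $1/t_0+2\Z$. So there are smooth $2$-periodic bump functions $\chi_1,\chi_2$ such that $\chi(x)=\chi_1(x_1)\chi_2(x_2)$ is nonzero at $x^0$ and vanishes on $\Gamma$ outside the patch over $J$.

Choose the function $h$ of Section \ref{sec-comb} with support in a compact interval $J'\not\ni0$. Multiply \eqref{eq-theta} by $\chi\e^{-\pi\imag q^2t}$ and isolate the term $n=q$. On all of $\Gamma$ we obtain
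\begin{equation}\label{eq-main}
\chi=-\sum_{n\ne q}\theta(n/q)\,\chi\,e_{(n^2-q^2,0)}+\sum_m\chi\,[b_m]\,e_{(-q^2,-m^2)} .
\end{equation}
By Lemma \ref{lem-theta}, the sum over the inactive $m$ is negligible. Put
$$S_q=\{(n^2-q^2,0):\,q/2<n<2q,\ n\ne q\}\cup\{(-q^2,-m^2):\,m\text{ active}\}.$$
The active $m$ all have the same sign, and $|m|\asymp q$ for them. So $S_q\cup\{0\}$ consists of $O(q)$ points on two segments at distance $\asymp q^2$ from each other, with spacing $\asymp q$ on each. This gives (i).

The functions $\chi$ and $\chi[b_m]$, with $m$ active, are $2\Z^2$-periodic, and each of their derivatives is bounded uniformly in $q$ and $m$. Truncating their Fourier series at radius $q^\varepsilon/2$ therefore causes a negligible error in \eqref{eq-main}. This gives (ii) with $a=1$.

For an excluded $t_0$, choose $a\in[1,2]$ such that $at_0$ is not excluded. Carry out the construction at $at_0$, and compose all functions with the map $(x_1,x_2)\mapsto(ax_1,x_2/a)$, which preserves $\Gamma$. The frequencies are transformed by the same map, and distances change by a factor of at most $2$.
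\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hyp}, and of existence in Theorem \ref{thm-thin}]
Choose countably many cutoffs from Proposition \ref{prop-theta} with no common zero on $\Gamma$. By (i), after increasing $C$,
\begin{equation}\label{eq-half}
N_{S_q}(R)\le C\sqrt R,\qquad
\sum_{c'\in S_q\setminus\{c\}}|c-c'|^{-1/2}\le C,\quad c\in S_q\cup\{0\}.
\end{equation}
Enumerate the triples $(\chi,\xi,k)$ as before. For the $j$-th triple take $\varepsilon_j=1/(j+3)$, and let $\Lambda_j$ be the frequency set of $e_\xi p_{q_j}$. Choose $q_j$ so large that \eqref{eq-crit} holds, and that $\log q_j$ exceeds $C$, $|\xi|$, $q_{j-1}$, and the number and the moduli of all points of the earlier sets $\Lambda_i$ and $S_{q_i}$. Increasing $q_j$ further, we arrange that $\Lambda_j$ is a union of clusters centered at the points of $S_{q_j}$, with cardinality and radius at most $q_j^{3\varepsilon_j}\le q_j/(2\log q_j)$. We also arrange that $q_j/(2\log q_j)\ge1+\log q_j$.

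Let $\Lambda=\bigcup\Lambda_j$. Each $\Lambda_j$ lies in a translate of a lattice with minimal distance at least $\frac12$, and at distance at least $1$ from the earlier sets. So $\Lambda$ is uniformly discrete. If $j$ is the largest index with $q_j/(2\log q_j)\le R$, then \eqref{eq-half} gives
$$N_\Lambda(R)\le\log q_j+q_j^{3\varepsilon_j}\sqrt{2R}\,\log q_j\le R^{1/2+o(1)} .$$
Let $u=\widehat\mu$ satisfy the hypotheses of Theorem \ref{thm-hyp}. The distribution $\mu$ is supported on $\Gamma$, and by Lemma \ref{lem-crit} it is annihilated by all our cutoffs. Hence $\mu=0$.

Finally, fix $s>\frac12$, and put $\sigma_j=(\log q_j)(q_j/\log q_j)^{1/2-s}$. Let $c\in S_{q_j}$, and consider the sum of $|c-c'|^{-s}$ over the other centers $c'$. By (i) and \eqref{eq-half}, the centers of stage $j$ contribute at most $\sigma_j$. The earlier centers contribute at most $2^s\sigma_j$. For a center of stage $i>j$ we have $|c-c'|\ge|c'|/2$, so that stage contributes at most $2^s\sigma_i$. Since $q_j/\log q_j\le|c|\le q_j^2\log q_j$, the conditions \eqref{eq-thin} hold with any $\delta<\frac12(s-\frac12)$. Thus $\Lambda$ is $s$-thin.
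\end{proof}

\section{Necessity of the condition $s>\frac12$}

\noindent\textbf{A Markov inequality for clusters.}
Let $I=[1,2]$, and regard $e_\lambda$ as the function $\e^{\pi\imag(\lambda_1t+\lambda_2/t)}$ of $t$. We need an estimate which does not deteriorate when frequencies collide. It comes from the Wronskian method of Voorhoeve and van der Poorten \cite{VP}, in the following complex form. If $F$ is holomorphic and zero-free near a circle, let $V(F)$ be the total variation of $\arg F$ along the circle. The complex Rolle theorem of Voorhoeve \cite{V}, see also Khovanskii and Yakovenko \cite{KY}, states that if $F'$ is also zero-free there, then
\begin{equation}\label{eq-rolle}
V(F)\le V(F')+2\pi .
\end{equation}

\begin{lem}\label{lem-markov}
Let $k\ge1$, and let $F$ be a linear combination of at most $k$ functions $e_\lambda$ with $|\lambda|\le k$. Then $\|F\|_{C^1(I)}\le Ck^{14}\|F\|_{L^2(I)}$, with an absolute constant $C$.
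\end{lem}

\begin{proof}
Assume $F\ne0$. Write $F=\sum_{i=1}^nb_if_i$, where $n\le k$, $b_n\ne0$, and the $f_i$ are linearly independent exponentials of the given kind. Form the Wronskians
$$W_j=W(f_1,\dots,f_j),\qquad F_j=W(f_1,\dots,f_j,F),$$
with $W_0=1$ and $F_0=F$. None of $W_0,\dots,W_n,F_0,\dots,F_{n-1}$ vanishes identically, and $F_{n-1}=b_nW_n$. Take a circle with center $\frac32$ and radius in $[1,\frac54]$ which avoids all their zeros.

Each $W_j$ is the product of $f_1\cdots f_j$ and a polynomial in $1/t$ of degree at most $j^2$. Since $V(f_i)\le Ck$, and $V(t-z)\le2\pi$ for $z$ off the circle, we have $V(W_j)\le Ck^2$. Jacobi's identity
$$\Big(\frac{F_{j-1}}{W_j}\Big)'=\frac{W_{j-1}F_j}{W_j^2},\qquad1\le j\le n-1,$$
and \eqref{eq-rolle} give $V(F_{j-1})\le V(F_j)+Ck^2$. Hence $V(F)\le Ck^3$.

Factor $F=Y\e^H$ near the closed disk, where $H$ is holomorphic and $Y$ is the monic polynomial with the same zeros as $F$ in the disk. By the argument principle, $V(Y)=2\pi\deg Y\le V(F)$. So $\im H$ has oscillation $O(k^3)$ on the circle, and $|H'|\le Ck^3$ on $I$.

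Divide $I$ into $\lceil k^3\rceil$ equal intervals $J$. On each of them $|\e^H|$ is constant up to a bounded factor. The inequalities of Nikolskii and Markov give
$$\sup_J|Y|\le\frac{\deg Y+1}{|J|^{1/2}}\|Y\|_{L^2(J)},\qquad
\sup_J|Y'|\le\frac{2(\deg Y)^2}{|J|}\sup_J|Y| .$$
The two factors are $O(k^{9/2})$ and $O(k^9)$, and the lemma follows.
\end{proof}

\head{Almost orthogonality}
Distinct clusters of a $\frac12$-thin set interact only weakly.

\begin{proof}[End of the proof of Theorem \ref{thm-thin}]
Let $\Lambda$ be $s$-thin with $s\le\frac12$. Then \eqref{eq-thin} also holds with $s=\frac12$. Let $V_j\subset L^2(I)$ be the span of the $e_\lambda$ with $\lambda\in A_j$, and put $w_j=k_j^{14}\le|c_j|^{o(1)}$. For $p_j\in V_j$, Lemma \ref{lem-markov} applies to $e_{-c_j}p_j$. Together with Lemma \ref{lem-vdc}, it gives
$$|\langle p_i,p_j\rangle|\le Cw_iw_j|c_i-c_j|^{-1/2}\|p_i\|\,\|p_j\|,\qquad i\ne j .$$
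By \eqref{eq-thin} and the inequality $2xy\le x^2+y^2$, there is a $j_0$ such that all finite sums over indices $j\ge j_0$ satisfy
\begin{equation}\label{eq-riesz}
\Big\|\sum p_j\Big\|^2\ge\sum\big(1-Cw_j^2|c_j|^{-\delta}\big)\|p_j\|^2\ge\frac12\sum\|p_j\|^2 .
\end{equation}

Let $\Pi_j$ be the orthogonal projection onto $V_j$, and let $\Pi$ be the one onto the closed span of the $V_j$ with $j\ge j_0$. Consider the orthonormal functions $y_n=e_{(2n,0)}$. By \eqref{eq-riesz} and the same two lemmas,
\begin{equation}\label{eq-proj}
\|\Pi y_n\|^2\le2\sum_{j\ge j_0}\|\Pi_jy_n\|^2\le C\sum_{j\ge j_0}\frac{w_j^2}{1+|c_j-(2n,0)|}.
\end{equation}
For fixed $c$, the mean of $(1+|c-(2n,0)|)^{-1}$ over $N<n\le2N$ is $O(N^{-1}\log N)$. It is also $O(1/|c|)$ if $N\le|c|/10$. So it tends to zero as $N\to\infty$, and is $O(|c|^{-1}\log|c|)$ for large $|c|$, uniformly in $N$. The series $\sum w_j^2|c_j|^{-1}\log|c_j|$ converges, because \eqref{eq-thin} implies that $\sum|c_j|^{-1/2}$ does. By dominated convergence, the mean of \eqref{eq-proj} over $N<n\le2N$ tends to zero.

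If the kernel of $\Pi$ were finite-dimensional, we would have $\|\Pi y_n\|\to1$. So this kernel is infinite-dimensional. It therefore contains an $f\ne0$ which is also orthogonal to the finite-dimensional spaces $V_j$ with $j<j_0$. The measure $\bar f(t)\,\diff t$, carried to the hyperbola, has a Fourier transform which vanishes on $\Lambda$.
\end{proof}

\section{Applications and open problems}

\noindent\textbf{An application to weak-star approximation.}
By the Hahn--Banach theorem, $\Lambda$ is a uniqueness set exactly when the span of the $e_\lambda$, $\lambda\in\Lambda$, is weak-star dense in $L^\infty(\Gamma)$. For the two unbounded conics we obtain the following.

\begin{cor}
Let $\alpha_n$ and $\beta_n$ denote real numbers.
\begin{enumerate}
\item[(a)] If the span of the functions $\e^{\pi\imag(\alpha_nt+\beta_nt^2)}$ is weak-star dense in $L^\infty(\R)$, then $\sum(1+|\alpha_n|+|\beta_n|)^{-1}=\infty$. Density is possible with $|\alpha_n|+|\beta_n|\ge n\log(n+1)$.
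\item[(b)] The span of the functions $\e^{\pi\imag(\alpha_nt+\beta_n/t)}$ can be weak-star dense in $L^\infty(\R)$ with $|\alpha_n|+|\beta_n|\ge n^{2-o(1)}$.
\end{enumerate}
\end{cor}

The obstruction in (a) comes from the unbounded part of the parabola. On a bounded arc, cutoffs exist and the proof in Section \ref{sec-comb} applies unchanged. So on a bounded interval, the functions in (a) can have a dense span with $|\alpha_n|+|\beta_n|\ge n^{3/2-o(1)}$.

\head{Three open problems}
(a) Can thinness be removed from Theorem \ref{thm-thin}? That is, does $N_\Lambda(R)=O(R^s)$ with $s<\frac12$ always prevent $\Lambda$ from being a uniqueness set for the hyperbola?

\noindent(b) What is the least exponent of growth of a uniqueness set for the circle? We know of no substitute for the identity \eqref{eq-theta} in that case.

\noindent(c) Which algebraic hypersurfaces of dimension $d\ge2$ and degree at least three obey the M\"untz--Sz\'asz law? By Proposition \ref{prop-suf}, only the necessity of \eqref{eq-muntz} is in question.

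\begin{thebibliography}{99}

\bibitem{BHMRV} A. Bakan, H. Hedenmalm, A. Montes-Rodr\'\i guez, D. Radchenko, M. Viazovska, \emph{Fourier uniqueness in even dimensions}. Proc. Natl. Acad. Sci. USA \textbf{118} (2021).

\bibitem{BS} A. Bondarenko, K. Seip, \emph{Fourier-invariant functions with dense zero sets}. arXiv:2608.13468.

\bibitem{GR} F. Gon\c calves, J. P. G. Ramos, \emph{A note on discrete Heisenberg uniqueness pairs for the parabola}. arXiv:2011.04549.

\bibitem{GJ} K. Gr\"ochenig, Ph. Jaming, \emph{The Cram\'er--Wold theorem on quadratic surfaces and Heisenberg uniqueness pairs}. J. Inst. Math. Jussieu \textbf{19} (2020), 117--135.

\bibitem{HL} G. H. Hardy, J. E. Littlewood, \emph{Some problems of Diophantine approximation, II}. Acta Math. \textbf{37} (1914), 193--239.

\bibitem{HM} H. Hedenmalm, A. Montes-Rodr\'\i guez, \emph{Heisenberg uniqueness pairs and the Klein--Gordon equation}. Ann. of Math. \textbf{173} (2011), 1507--1527.

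\bibitem{JK} Ph. Jaming, K. Kellay, \emph{A dynamical system approach to Heisenberg uniqueness pairs}. J. Anal. Math. \textbf{134} (2018), 273--301.

\bibitem{KY} A. Khovanskii, S. Yakovenko, \emph{Generalized Rolle theorem in $\R^n$ and $\mathbb C$}. J. Dynam. Control Systems \textbf{2} (1996), 103--123.

\bibitem{KNS} A. Kulikov, F. Nazarov, M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}. J. Math. Phys. Anal. Geom. \textbf{21} (2025), 84--130.

\bibitem{La} H. J. Landau, \emph{A sparse regular sequence of exponentials closed on large sets}. Bull. Amer. Math. Soc. \textbf{70} (1964), 566--569.

\bibitem{Le} N. Lev, \emph{Uniqueness theorems for Fourier transforms}. Bull. Sci. Math. \textbf{135} (2011), 134--140.

\bibitem{RR} D. Radchenko, J. P. G. Ramos, \emph{Perturbed lattice crosses and Heisenberg uniqueness pairs}. arXiv:2410.04557, revised version.

\bibitem{RV} D. Radchenko, M. Viazovska, \emph{Fourier interpolation on the real line}. Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

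\bibitem{Sj} P. Sj\"olin, \emph{Heisenberg uniqueness pairs and a theorem of Beurling and Malliavin}. Bull. Sci. Math. \textbf{135} (2011), 125--133.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{V} M. Voorhoeve, \emph{On the oscillation of exponential polynomials}. Math. Z. \textbf{151} (1976), 277--294.

\bibitem{VP} M. Voorhoeve, A. J. van der Poorten, \emph{Wronskian determinants and the zeros of certain functions}. Indag. Math. \textbf{37} (1975), 417--424.

\end{thebibliography}

\end{document}
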